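\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lem}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{rmk}[equation]{Remark}
\newtheorem{ex}[equation]{Example}

\newcommand{\GS}{\mathsf{GS}}
\newcommand{\MO}{\mathsf{MO}}
\newcommand{\Gr}{\mathsf{Gr}}
\newcommand{\Seg}{\mathsf{Seg}}
\newcommand{\psh}{\mathsf{psh}}
\newcommand{\el}{\mathsf{el}}
\newcommand{\pal}{\text{\S}}
\newcommand{\BS}{\mathbf{B}^{\pal}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\stick}{(\shortmid)}
\newcommand{\OO}{\mathbb{O}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\DD}{\mathbb{D}}
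\newcommand{\id}{\mathrm{id}}

\title{A direct proof of the nerve theorem for modular operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The nerve theorem stated by Joyal and Kock, and proved by Hackney, Robertson and Yau and by Raynor, identifies coloured modular operads with the Segal presheaves on a category of graphs. This paper gives a short proof that needs no description of free modular operads, or of the morphisms of that category. It rests on the Yoneda lemma and on the fact that each axiom for a modular operad is a statement about a single connected graph. Monadicity over graphical species follows from the same fact. Raynor's distributive law is then recovered by adjoining units to a non-unital modular operad.
\end{abstract}

\maketitle

\section*{Introduction}

An element of a modular operad \cite{GK98} may be pictured as a vertex with finitely many ports. Two elements can be multiplied by joining a port of one to a port of the other, and a single element can be contracted by joining two of its own ports. We work with the coloured, unital modular operads of Joyal and Kock \cite{JK11}, as axiomatised by Raynor \cite{Ray21}. They form a category $\MO$, with a forgetful functor $U$ to the category $\GS$ of graphical species.

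The purpose of this paper is to give simple proofs of the two main theorems of \cite{Ray21}.

\begin{thm}[Monad existence, Theorem~\ref{thm: monad}]\label{intro monad}
The functor $U$ has a left adjoint $F$, and $\MO$ is isomorphic to the Eilenberg--Moore category of the induced monad $\OO$ on $\GS$.
\end{thm}

Every graph $\G$ determines a graphical species, and so generates a free modular operad $F\G$. Let $\Xi$ be the full subcategory of $\MO$ on the free modular operads of connected graphs.

\begin{thm}[Nerve, Theorem~\ref{thm: nerve}]\label{intro nerve}
The nerve functor $N\colon \MO\to\psh(\Xi)$ is fully faithful. A presheaf $P$ lies in its essential image if and only if it satisfies the Segal condition: for each connected graph $\G$, the canonical map
\[ P(\G)\longrightarrow \lim_{(\C,b)\in\el(\G)}P(\C) \]
is a bijection.
\end{thm}

These statements were announced in \cite{JK11}. Hackney, Robertson and Yau \cite{HRY20b} proved a nerve theorem for a non-full subcategory of $\MO$, built in \cite{HRY20a}, and deduced the Joyal--Kock statement from it. Raynor \cite{Ray21} constructed $\OO$ from a distributive law, and applied the theory of monads with arities \cite{Web07,BMW12} to an auxiliary monad on pointed graphical species, because $\OO$ itself does not have connected graphs as arities. The same route is taken for circuit algebras in \cite{Ray25}. These proofs all describe the free algebras and the morphisms between graphs first. They therefore need a theory of graph substitution, together with a special treatment of the loop obtained by contracting a unit.

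None of this is needed for Theorems \ref{intro monad} and \ref{intro nerve}. By the Yoneda lemma, each operation of a modular operad is represented by a morphism of $\Xi$, and hence acts on any Segal presheaf $P$. By the Yoneda lemma again, an element $p\in P(\G)$ is a map of presheaves $N(F\G)\to P$, and so gives a map $p^\sharp$ out of $F\G$ that preserves the operations. This one map does both of the remaining jobs. It carries the axioms from $F\G$ to $P$, because each axiom concerns one connected graph. And the assignment $p\mapsto p^\sharp$ is the required isomorphism from $P$ to a nerve.

The principle behind this argument is not new. It belongs to the functorial semantics of Lawvere and Linton \cite{Law63,Lin69}. The closest earlier work is that of Bourke and Garner \cite[Section~6]{BG19}, who characterise the monads that satisfy a nerve theorem as the colimits of free monads on signatures with the given arities (see also \cite{LP22,AM24}). Once the axioms are seen to have connected graphs as arities, Theorem~\ref{intro nerve} could also be derived from their theory. I have not found this application in the literature: in \cite{Ray21,Ray25}, membership of Bourke and Garner's class is a consequence of the nerve theorem. The proof given here is direct, and does not use their results.

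An explicit description of $\OO$ and $\Xi$ is of interest in its own right. It can be obtained quickly, and separately from the nerve theorem.

\begin{thm}[Theorem~\ref{thm: dist}]\label{intro dist}
Let $\TT$ be the monad of decorated connected graphs on $\GS$, and let $\DD$ be the monad that adjoins units and contracted units. There is a distributive law $TD\Rightarrow DT$ whose composite monad $\DD\TT$ is isomorphic to $\OO$.
\end{thm}

This result, and the two monads in it, are also due to Raynor. Her further theorem that the auxiliary monad has arities, and the model structure that she derives from it, are not treated here.

\subsection*{Overview and key points}
Section~\ref{s: defs} recalls the definition of modular operads. Section~\ref{s: graphs} recalls graphs and proves Lemma~\ref{lem: lift}, which is the key observation. Theorems \ref{intro monad} and \ref{intro nerve} are proved in Sections \ref{s: monad} and \ref{s: nerve}. Apart from elementary category theory, these sections use only Beck's monadicity theorem, and that only for Theorem~\ref{intro monad}. Section~\ref{s: free}, on which nothing else depends, proves Theorem~\ref{intro dist} and lists the morphisms of $\Xi$.

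\section{Definitions}\label{s: defs}

This section fixes notation. Finite sets are taken to be hereditarily finite, so that there are only countably many finite sets and graphs. The category of set-valued presheaves on a small category $\mathsf C$ is written $\psh(\mathsf C)$.

\subsection{Graphical species}
Let $\BS$ be the groupoid of finite sets and bijections, with one further object $\pal$ adjoined. The endomorphisms of $\pal$ are $\id$ and an involution $\tau$. The morphisms $\pal\to X$ are $ch_x$ and $ch_x\circ\tau$ for $x\in X$, with $\sigma\circ ch_x=ch_{\sigma x}$ for each bijection $\sigma$. There are no morphisms $X\to\pal$.

\begin{defn}[\cite{JK11}]
The category of \emph{graphical species} is $\GS=\psh(\BS)$.
\end{defn}

A graphical species $S$ has a set $S_\pal$ of \emph{colours}, with an involution $\omega=S(\tau)$, and a set $S_X$ for each finite set $X$. The elements $x$ of $X$ are the \emph{ports} of $\phi\in S_X$, and the \emph{colour} of $x$ is $S(ch_x)\phi$. Two ports are \emph{dual} if $\omega$ exchanges their colours. A bijection $\sigma\colon X\to Y$ \emph{relabels} $\phi$ to give $\sigma\phi=S(\sigma^{-1})\phi\in S_Y$. We write $\phi[x\mapsto y]$ when only the port $x$ is renamed.

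\subsection{Modular operads}
It is useful to separate the operations from the axioms. Elements that are multiplied together are always taken to have disjoint sets of ports. By axiom (A2) below, this loses nothing.

\begin{defn}
A \emph{modular magma} is a graphical species $A$ equipped with
\begin{itemize}
\item a \emph{product} $\phi\diamond_{x,y}\psi\in A_{X\amalg Y}$ for all $\phi\in A_{X\amalg\{x\}}$ and $\psi\in A_{Y\amalg\{y\}}$ with $x$ and $y$ dual;
\item a \emph{contraction} $\zeta_{x,y}\phi\in A_X$ for all $\phi\in A_{X\amalg\{x,y\}}$ with $x\neq y$ dual;
\item a \emph{unit} $\epsilon_c\in A_{\{1,2\}}$ for each colour $c$.
\end{itemize}
No equations are imposed. A \emph{homomorphism} is a morphism of graphical species that preserves these operations.
\end{defn}

Let $\epsilon_c^{x,y}$ denote $\epsilon_c$ relabelled by $1\mapsto x$ and $2\mapsto y$.

\begin{defn}\label{def: MO}
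A \emph{modular operad} is a modular magma that satisfies the following axioms.
\begin{enumerate}
\item[(A1)] The remaining ports of a product or contraction keep their colours. The ports $1,2$ of $\epsilon_c$ have colours $c,\omega c$.
\item[(A2)] Products and contractions commute with relabelling.
\item[(A3)] $\phi\diamond_{x,y}\psi=\psi\diamond_{y,x}\phi$ and $\zeta_{x,y}\phi=\zeta_{y,x}\phi$.
\item[(A4)] $\phi\diamond_{x,z}\epsilon^{y,z}_c=\phi[x\mapsto y]$, where $c$ is the colour of the port $x$ of $\phi$.
\end{enumerate}
In the remaining axioms, $\{x,y\}$ and $\{z,w\}$ are disjoint pairs of dual ports.
\begin{enumerate}
\item[(M1)] $(\phi\diamond_{x,y}\psi)\diamond_{z,w}\chi=\phi\diamond_{x,y}(\psi\diamond_{z,w}\chi)$, for ports $x$ of $\phi$, $y,z$ of $\psi$, and $w$ of $\chi$.
\item[(M2)] $\zeta_{z,w}\zeta_{x,y}\phi=\zeta_{x,y}\zeta_{z,w}\phi$.
\item[(M3)] $(\zeta_{x,y}\phi)\diamond_{z,w}\psi=\zeta_{x,y}(\phi\diamond_{z,w}\psi)$, for ports $x,y,z$ of $\phi$ and $w$ of $\psi$.
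\item[(M4)] $\zeta_{z,w}(\phi\diamond_{x,y}\psi)=\zeta_{x,y}(\phi\diamond_{z,w}\psi)$, for ports $x,z$ of $\phi$ and $y,w$ of $\psi$.
\end{enumerate}
Modular operads and homomorphisms form the category $\MO$. Omitting the units, and the axioms about them, gives the category $\MO^-$ of \emph{non-unital modular operads}.
\end{defn}

This is \cite[Definition~1.24]{Ray21}, written in terms of elements. The rules for colours and the symmetry of $\zeta$, which accompany the definition there, are included here among the axioms.

\section{Graphs and the modular operad axioms}\label{s: graphs}

The aim of this section is to read each operation, and each axiom, as a statement about one connected graph.

\subsection{Graphs as graphical species}

\begin{defn}[\cite{JK11}]
A \emph{graph} $\G$ consists of a finite set $E$ of \emph{edges} with a fixed-point free involution $\tau$, a subset $H\subset E$, and a map $t\colon H\to V$ to a finite set of \emph{vertices}. The \emph{ports} of $\G$ are the elements of $E\setminus H$. A graph is \emph{connected} if it is non-empty and is not a disjoint union of two non-empty graphs.
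\end{defn}

A $\tau$-orbit contained in $H$ will be called a \emph{link}. For each vertex $v$, put $X_v=\tau(t^{-1}v)$. These sets are pairwise disjoint.

Up to isomorphism, the only connected graph without vertices is the \emph{stick} $\stick$, with $E=\{1,2\}$. In any other connected graph, each $\tau$-orbit meets $H$. It is therefore either a link, contained in $\coprod_v X_v$, or it meets $\coprod_v X_v$ in exactly one element, which is a port. So such a graph is specified by the sets $X_v$ and a collection of disjoint pairs, the links, in their union. The unpaired elements are its ports. A link contained in a single $X_v$ is a \emph{loop}.

\begin{ex}
The \emph{corolla} $\C_X$ has one vertex, with set $X$, and no links. The graph $\mathcal M^{X,Y}_{x,y}$ has two vertices, with sets $X\amalg\{x\}$ and $Y\amalg\{y\}$, and the link $\{x,y\}$. The graph $\mathcal N^X_{x,y}$ has one vertex, with set $X\amalg\{x,y\}$, and the loop $\{x,y\}$.
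\end{ex}

A graph $\G$ defines a graphical species, also written $\G$. Its set of colours is $E$, with involution $\tau$. An element of $\G_X$ is a vertex $v$ together with a bijection $b\colon X\to X_v$, and its port $x$ has colour $b(x)$.

Let $\Gr$ be the category of connected graphs and morphisms of their graphical species. Such a morphism is a map of edges and vertices that commutes with $\tau$ and restricts to a bijection on each $X_v$. These are the \emph{\'etale} morphisms of \cite{JK11}. The stick and the corollas give the representable presheaves, so we regard $\BS$ as a full subcategory of $\Gr$.

For a graphical species $S$, a \emph{decoration} of $\G$ by $S$ is an element of
\begin{equation}\label{eq: SG}
S(\G):=\GS(\G,S)\cong\lim_{(\C,b)\in\el(\G)}S(\C).
\end{equation}
Here $\el(\G)$ is the category of morphisms $b\colon\C\to\G$ with $\C$ in $\BS$. The isomorphism expresses the presheaf $\G$ as a colimit of representables. In particular, $S\stick=S_\pal$ and $S(\C_X)=S_X$.

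\begin{lem}\label{lem: decoration}
If $\G$ is connected and has a vertex, then a decoration of $\G$ by $S$ is the same as a family of elements $\phi_v\in S_{X_v}$ for which the two ports in each link are dual.
\end{lem}

\begin{proof}
The sets $\G_X$ are freely generated under relabelling by the elements $(v,\id)$. So a morphism $\G\to S$ is a family $\phi_v\in S_{X_v}$, together with an involution-preserving map $\kappa\colon E\to S_\pal$ that sends each $e\in X_v$ to its colour as a port of $\phi_v$. Every $\tau$-orbit meets $\coprod_vX_v$, so $\kappa$ is determined by the $\phi_v$. Only the links meet it twice, so $\kappa$ exists exactly when linked ports are dual.
\end{proof}

\subsection{Operations and axioms}
By Lemma~\ref{lem: decoration}, the operations of a modular magma $A$ are everywhere defined maps
\[
A(\mathcal M^{X,Y}_{x,y})\to A(\C_{X\amalg Y}),\qquad
A(\mathcal N^X_{x,y})\to A(\C_X),\qquad
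A\stick\to A(\C_{\{1,2\}}).
\]
We write $\theta$ for any one of these operations, and
\begin{equation}\label{eq: op}
\theta^A\colon A(\G_\theta)\longrightarrow A(\C_\theta)
\end{equation}
for its action. The graph $\G_\theta$ is connected and $\C_\theta$ is a corolla.

\begin{lem}\label{lem: lift}
Let $B$ be a modular magma. Suppose that every decoration $\G\to B$ of a connected graph with at most two links factors as
\[ \G\longrightarrow A\xrightarrow{\ h\ }B, \]
where $A$ is a modular operad and $h$ is a homomorphism. Then $B$ is a modular operad. The same holds without units.
\end{lem}

\begin{proof}
By Lemma~\ref{lem: decoration}, the arguments of an instance of an axiom, subject to its duality hypotheses, are precisely a decoration of one of the following graphs.
\begin{center}
\begin{tabular}{ll}
(A1) for $\epsilon$ & the stick\\
(A1)--(A3) for $\diamond$ & $\mathcal M^{X,Y}_{x,y}$\\
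(A1)--(A3) for $\zeta$ & $\mathcal N^{X}_{x,y}$\\
(A4) & a corolla\\
(M1) & three vertices, joined in a row by two links\\
(M2) & one vertex with two loops\\
(M3) & two vertices joined by a link, with a loop at one of them\\
(M4) & two vertices joined by two links
\end{tabular}
\end{center}
Each is connected and has at most two links. So the arguments are the images under some $h$ of arguments for the same axiom in a modular operad $A$. There, both sides of the axiom are defined and equal. Since $h$ preserves colours, relabelling and the operations, both sides are defined and equal in $B$.
\end{proof}

\section{A monad for modular operads}\label{s: monad}

This section proves Theorem~\ref{intro monad} by the usual arguments of universal algebra.

\begin{prop}\label{prop: adjoint}
The forgetful functor $U\colon\MO\to\GS$ has a left adjoint $F$.
\end{prop}

\begin{proof}
A product of modular operads, with componentwise operations, is a modular operad. So is a subpresheaf of a modular operad that is closed under the operations; call this a suboperad.

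Fix $S\in\GS$, and let $\nu$ be an infinite cardinal that bounds the total number of its elements and colours. There are countably many operations and countably many morphisms in $\BS$, and each takes at most two arguments. So the image of any morphism $S\to UA$ generates a suboperad of size at most $\nu$.

Choose a set of representatives $f_i\colon S\to UA_i$ for the isomorphism classes of morphisms from $S$ to modular operads of size at most $\nu$. Let $FS$ be the suboperad of $\prod_iA_i$ generated by the image of $\eta_S=(f_i)_i$. Any $f\colon S\to UA$ is some $f_i$ followed by a homomorphism $A_i\to A$, so it extends along $\eta_S$ to a homomorphism $FS\to A$. The extension is unique, since two homomorphisms agree on a suboperad.
\end{proof}

Let $\OO$ be the monad of this adjunction. Recall Beck's theorem \cite[Section~VI.7, Theorem~1]{Mac98}: the comparison functor of a right adjoint $U$ is an isomorphism if and only if $U$ creates coequalisers for those parallel pairs whose images have a split coequaliser.

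\begin{thm}\label{thm: monad}
The comparison functor $\MO\to\GS^{\OO}$ is an isomorphism of categories.
\end{thm}

\begin{proof}
Let $f,g\colon A\rightrightarrows B$ be homomorphisms of modular operads, with a split coequaliser $q\colon B\to Q$ in $\GS$. Every functor preserves split coequalisers. Hence
\[ A(\G)\rightrightarrows B(\G)\longrightarrow Q(\G) \]
is a coequaliser of sets for every graph $\G$. It follows that each operation (\ref{eq: op}) of $B$ descends uniquely to $Q$, so $Q$ has a unique modular magma structure for which $q$ is a homomorphism.

The maps $B(\G)\to Q(\G)$ are surjective, so $Q$ is a modular operad by Lemma~\ref{lem: lift}. Surjectivity also shows that a morphism of graphical species from $Q$ to a modular operad is a homomorphism whenever its composite with $q$ is. Thus $q$ is a coequaliser in $\MO$, and Beck's theorem applies.
\end{proof}

Both proofs apply unchanged to $\MO^-$.

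\section{The nerve theorem}\label{s: nerve}

This section proves Theorem~\ref{intro nerve} by constructing an inverse to the nerve functor.

\subsection{Segal presheaves}
The category $\Xi$ has the connected graphs as objects, and
\[ \Xi(\G,\K)=\MO(F\G,F\K). \]
Thus $\Gr\to\Xi\to\MO$ is the factorisation of $F|_{\Gr}$ as a bijective on objects functor followed by a fully faithful one, as in \cite[Section~8]{Ray21}. The \emph{nerve} of a modular operad $A$ is the presheaf $NA=\MO(F(-),A)$ on $\Xi$. Note that $N(F\G)$ is the representable presheaf $\Xi(-,\G)$.

Restriction along $R\colon\BS\hookrightarrow\Gr\to\Xi$ takes a presheaf $P$ on $\Xi$ to a graphical species $R^*P$. For each connected graph $\G$, the \emph{Segal map}
\[ s_P\colon P(\G)\longrightarrow (R^*P)(\G)\cong\lim_{(\C,b)\in\el(\G)}P(\C) \]
sends $p$ to the decoration $b\mapsto P(Fb)(p)$. It is natural in $P$. Let $\Seg\subset\psh(\Xi)$ be the full subcategory of presheaves whose Segal maps are all bijections. It is closed under isomorphism.

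For a modular operad $A$, the adjunction gives bijections
\begin{equation}\label{eq: adj}
NA(\G)\xrightarrow{\ \cong\ }A(\G),\qquad h\longmapsto h\circ\eta_\G,
\end{equation}
natural in $A$ and in $\G\in\Gr$. We use their restriction to $\BS$ to identify $R^*NA$ with $UA$. Since $h\circ Fb\circ\eta_\C=h\circ\eta_\G\circ b$, the Segal map of $NA$ is then (\ref{eq: adj}) itself. Hence $NA\in\Seg$.

\subsection{The inverse of the nerve}
Let $\theta$ be an operation. Applying it to the decoration $\eta_{\G_\theta}\in(F\G_\theta)(\G_\theta)$ gives an element of $(F\G_\theta)(\C_\theta)$. By (\ref{eq: adj}), this is a morphism
\[ \hat\theta\in\Xi(\C_\theta,\G_\theta). \]
For $P\in\Seg$, let $LP$ be the modular magma with underlying graphical species $R^*P$ and operations
\[ \theta^{LP}\colon (R^*P)(\G_\theta)\xrightarrow{\ s_P^{-1}\ }P(\G_\theta)\xrightarrow{\ P(\hat\theta)\ }P(\C_\theta). \]
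Both arrows are natural in $P$. So $L$ is a functor from $\Seg$ to modular magmas, given on morphisms by $R^*$.

If $A$ is a modular operad and $h\in NA(\G_\theta)$, then $h$ preserves $\theta$, and therefore
\[ NA(\hat\theta)(h)=h\bigl(\theta^{F\G_\theta}(\eta_{\G_\theta})\bigr)=\theta^A(h\circ\eta_{\G_\theta}). \]
In other words, the identification $R^*NA=UA$ respects the operations:
\begin{equation}\label{eq: LN}
LNA=A,\quad\text{naturally in }A\in\MO.
\end{equation}

\begin{thm}\label{thm: nerve}
The functor $N\colon\MO\to\psh(\Xi)$ is fully faithful, and its essential image is $\Seg$.
\end{thm}

\begin{proof}
Let $P\in\Seg$ and $p\in P(\G)$. By the Yoneda lemma, there is a unique morphism $\tilde p\colon N(F\G)\to P$ that sends $\id_\G$ to $p$. This is a morphism of $\Seg$. Applying $L$ and using (\ref{eq: LN}), we obtain a homomorphism of modular magmas
\[ p^\sharp=L\tilde p\colon F\G\longrightarrow LP. \]
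The Segal map of $N(F\G)$ sends $\id_\G$ to $\eta_\G$. So naturality of the Segal map with respect to $\tilde p$ gives
\begin{equation}\label{eq: key}
p^\sharp\circ\eta_\G=s_P(p).
\end{equation}

First, $s_P$ is surjective. By (\ref{eq: key}), every decoration of a connected graph $\G$ by $LP$ therefore factors through a homomorphism from the modular operad $F\G$. By Lemma~\ref{lem: lift}, $LP$ is a modular operad.

Second, $p\mapsto p^\sharp$ is now a map $P(\G)\to NLP(\G)$. By (\ref{eq: key}), its composite with the bijection (\ref{eq: adj}) is the bijection $s_P$. So it is a bijection.

Third, these bijections are natural. For $f\in\Xi(\G',\G)$, the element $P(f)(p)$ corresponds to $\tilde p\circ Nf$, whence
\[ (P(f)(p))^\sharp=L\tilde p\circ LNf=p^\sharp\circ f. \]
For $g\colon P\to P'$ in $\Seg$, the element $g(p)$ corresponds to $g\circ\tilde p$, whence $g(p)^\sharp=Lg\circ p^\sharp$.

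Thus $L$ takes values in $\MO$, and $P\cong NLP$ naturally in $P$. Together with (\ref{eq: LN}), this shows that $N\colon\MO\to\Seg$ is an equivalence.
\end{proof}

\begin{rmk}
The proof uses only that $\Gr$ is a small full subcategory of $\GS$ containing the connected graphs with at most two links. The theorem therefore holds for every such subcategory. For instance, $\Xi$ may be truncated to those graphs, or enlarged to include disconnected ones. Contracted units need no attention, because $\zeta_{1,2}\epsilon_c$ is a composite of operations like any other.
\end{rmk}

\section{Free modular operads and a distributive law}\label{s: free}

It remains to make $\OO$ and $\Xi$ explicit. The free functor is built in two steps, through $\MO^-$, in the way that a free monoid is obtained by adjoining a unit to a free semigroup.

\subsection{Free non-unital modular operads}
Let $S$ be a graphical species. Put $TS_\pal=S_\pal$. Let $TS_X$ be the set of isomorphism classes of connected graphs with at least one vertex, decorated by $S$, and equipped with a bijection from their ports to $X$. Each port has the colour given by the decoration. The decorated corollas give a morphism $S\to TS$.

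In the language of Lemma~\ref{lem: decoration}, define the product $\diamond_{x,y}$ on $TS$ by taking the disjoint union of two decorated graphs and adding the link $\{x,y\}$. Define $\zeta_{x,y}$ by adding the link $\{x,y\}$ to one decorated graph.

The next proof is the edge-collapsing argument of \cite[Theorem~3.7]{GK98}, which is also used in \cite[Section~5]{Ray21}.

\begin{prop}\label{prop: T}
With these operations, $TS$ is the free non-unital modular operad on $S$.
\end{prop}

\begin{proof}
Axioms (A1)--(A3) are immediate, and the two sides of each of (M1)--(M4) add the same two links.

Let $f\colon S\to A$ be a morphism to a non-unital modular operad. It turns a decoration by $S$ into a decoration $(\phi_v)$ by $A$. A link $\{x,y\}$ of a graph decorated by $A$ can be \emph{collapsed} as follows. If $x\in X_v$ and $y\in X_{v'}$ with $v\neq v'$, replace these two vertices by one, decorated by $\phi_v\diamond_{x,y}\phi_{v'}$. If $x,y\in X_v$, replace $\phi_v$ by $\zeta_{x,y}\phi_v$. By (A3), this does not depend on the order of $x$ and $y$. By (A1), the result is a decorated connected graph with the same ports. Collapsing all the links leaves a corolla, and hence an element of $A$.

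Two links can be collapsed in either order with the same result. This is clear if they have no vertex in common. Otherwise they form one of the last four graphs in the proof of Lemma~\ref{lem: lift}, and the claim is the corresponding axiom. Adjacent transpositions generate all permutations, so the final element does not depend on the order of collapse.

By (A2), we obtain a morphism of graphical species $TS\to A$ that extends $f$. It preserves products and contractions, since the added link may be collapsed last. Finally, removing a link from a connected graph leaves one or two components. By induction on the number of links, $S$ generates $TS$, and so the extension is unique.
\end{proof}

The multiplication $TTS\to TS$ of the induced monad $\TT$ collapses the links of the outer graph by gluing together the graphs at its vertices. This is graph substitution, so $\TT$ is the monad of \cite[Section~5]{Ray21}. By the non-unital case of Theorem~\ref{thm: monad}, $\GS^\TT\cong\MO^-$.

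\subsection{Adjoining units}
In a modular operad, (A3) and (A4) evaluate the product $\epsilon_c^{x,z}\diamond_{z,w}\epsilon_{\omega c}^{y,w}$ in two ways. This gives the first of the identities
\begin{equation}\label{eq: units}
\epsilon_c^{x,y}=\epsilon_{\omega c}^{y,x},\qquad \zeta_{1,2}\epsilon_c=\zeta_{1,2}\epsilon_{\omega c},
\end{equation}
and the second follows from it by (A2) and (A3).

Accordingly, let $DS$ be obtained from a graphical species $S$ by adjoining, for each colour $c$,
\begin{itemize}
\item an element $e_c^{x,y}=e_{\omega c}^{y,x}$ to each $S_{\{x,y\}}$, whose ports $x\neq y$ have colours $c,\omega c$, and which is relabelled by renaming $x$ and $y$;
\item an element $o_c=o_{\omega c}$ to $S_\emptyset$.
\end{itemize}
The inclusion $S\to DS$, and the map $DDS\to DS$ that identifies the two copies of each adjoined element, make $D$ into the monad $\DD$ of \cite[Section~7]{Ray21}.

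\begin{prop}\label{prop: D}
If $A$ is a non-unital modular operad, then its operations extend to a modular operad structure on $DA$, with $\epsilon_c=e_c^{1,2}$ and $\zeta_{x,y}e_c^{x,y}=o_c$. The functor $A\mapsto DA$ is left adjoint to the forgetful functor $\MO\to\MO^-$.
\end{prop}

\begin{proof}
Define multiplication by an adjoined unit, on either side, to be the renaming of a port prescribed by (A4). When both factors are adjoined units, the two prescriptions agree because $e_c^{x,y}=e_{\omega c}^{y,x}$. The elements $o_c$ have no ports, so they are never multiplied or contracted. Axioms (A1)--(A4) hold by construction.

It remains to check (M1)--(M4) when some argument is an adjoined unit.
\begin{itemize}
\item In (M1), if $\phi$ or $\chi$ is a unit, both sides are the product of the other two arguments with one port renamed. If $\psi$ is a unit, both sides are $\phi\diamond_{x,w}\chi$.
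\item In (M2), $\phi$ has at least four ports, so it is not a unit.
\item In (M3), $\phi$ has at least three ports, so the unit is $\psi$. Both sides are $\zeta_{x,y}\phi$ with $z$ renamed.
\item In (M4), we may assume by symmetry that the unit is $\psi$. The two sides are $\zeta_{z,x}\phi$ and $\zeta_{x,z}\phi$, which agree by (A3).
\end{itemize}

Now let $B$ be a modular operad and $f\colon A\to B$ a morphism in $\MO^-$. An extension of $f$ to a homomorphism $DA\to B$ must send $e_c^{x,y}$ to $\epsilon_{fc}^{x,y}$ and $o_c$ to $\zeta_{1,2}\epsilon_{fc}$. This assignment is well defined by (\ref{eq: units}), and it is a homomorphism by (A2)--(A4) in $B$.
\end{proof}

\subsection{The composite monad}
We use the following result of Beck \cite[Sections~1--2]{Bec69}. Distributive laws $\lambda\colon TD\Rightarrow DT$ correspond to lifts of the monad $\DD$ to a monad $\widetilde\DD$ on $\GS^\TT$. The component $\lambda_S$ is the morphism of $\TT$-algebras $TDS\to\widetilde DTS$ that extends $DS\to DTS$. The composite monad $\DD\TT$ is obtained by transporting $\widetilde\DD$ along the adjunction $\GS\rightleftarrows\GS^\TT$.

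\begin{thm}\label{thm: dist}
There is a distributive law $\lambda\colon TD\Rightarrow DT$ such that $\DD\TT\cong\OO$. In particular, $\GS^{\DD\TT}\cong\MO$.
\end{thm}

\begin{proof}
The adjunction of Proposition~\ref{prop: D} induces a monad $\widetilde\DD$ on $\MO^-\cong\GS^\TT$. On underlying graphical species, its functor is $D$ and its unit is the inclusion. Its multiplication $DDA\to DA$ sends the newly adjoined elements to the units and contracted units of $DA$, so it is the multiplication of $\DD$. Thus $\widetilde\DD$ lifts $\DD$, and determines a distributive law.

The composite $\DD\TT$ is the monad of the composite adjunction $\GS\rightleftarrows\MO^-\rightleftarrows\MO$, whose right adjoint is $U$. By uniqueness of left adjoints it is isomorphic to $\OO$, and Theorem~\ref{thm: monad} gives the last statement.
\end{proof}

Concretely, $\lambda_S$ evaluates a graph decorated by $DS$ in the modular operad $DTS$. It deletes the vertices decorated by units, sends a line of units to a unit, and sends a cycle of units, or an isolated vertex decorated by $o_c$, to the corresponding contracted unit. This is the law of \cite[Section~7]{Ray21}.

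\begin{cor}
A morphism $\G\to\K$ in $\Xi$ consists of a map $\kappa$ from the edges of $\G$ to the edges of $\K$ that commutes with $\tau$, together with one of the following for each vertex $v$ of $\G$:
\begin{enumerate}
\item an isomorphism class of connected graphs with at least one vertex and with ports labelled by $X_v$, equipped with an \'etale morphism to $\K$ that agrees with $\kappa$ on the ports;
\item if $X_v=\{x,y\}$ and $\kappa y=\tau\kappa x$, the unit $e^{x,y}_{\kappa x}$, which deletes $v$;
\item if $X_v=\emptyset$, a $\tau$-orbit of edges of $\K$.
\end{enumerate}
\end{cor}

\begin{proof}
By (\ref{eq: adj}) and Theorem~\ref{thm: dist}, $\Xi(\G,\K)\cong(DT\K)(\G)$. Describe these decorations as in the proof of Lemma~\ref{lem: decoration}. The three cases are the elements of $T\K$, the adjoined units, and the adjoined contracted units.
\end{proof}

\end{document}
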